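\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\kk{{\mathbf k}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\du{{\circledast}}
\def\dd{{\circledast\circledast}}
\def\Db{{\mathcal D}^{\mathrm b}}
\def\lten{\otimes^{\mathbb L}}
\def\H{{\mathrm H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\REnd}{\mathbb{R}End}
\DeclareMathOperator{\Bic}{\mathbb{B}ic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator*{\colim}{colim}
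\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Derived bi-duality via Verdier quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minamoto proved that the derived bi-dual of a dg-module $M$ over a dg-module $J$ is a homotopy limit indexed by the thick subcategory $\langle J\rangle$. We evaluate this limit when $J$ is reflexive over the base ring. It differs from the double dual of $M$ over the base ring by the dual of one Hom complex of the Verdier quotient by $\langle J\rangle$. If $J$ is Matlis reflexive, its cohomology is an ordinary limit.

There are three applications.
1. Over a commutative Noetherian ring with a dualizing complex, we determine exactly the complexes $J$ for which derived bi-duality is adic completion.
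2. Over an arbitrary commutative Noetherian ring, this happens for every $J$ if and only if the ring is locally a complete intersection, and modules of finite length detect the failure. The proof answers questions of Briggs--Grifo--Pollitz and Gheibi--Jorgensen--Takahashi.
3. We construct a ring which is not a complete intersection, although the completion theorem for derived bi-commutators holds for all of its ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cA$ be a dg-algebra, $J$ a dg $\cA$-module and $\cE:=\REnd_{\cA}(J)$. For a dg $\cA$-module $M$ we put
\[
M^{\du}:=\RHom_{\cA}(M,J),\qquad M^{\dd}:=\RHom_{\cE}(M^{\du},J).
\]
Evaluation gives a morphism $\epsilon_M:M\to M^{\dd}$. The bi-dual of $\cA$ itself underlies a dg-algebra, the \emph{derived bi-commutator} $\Bic_{\cA}(J):=\REnd_{\cE}(J)^{\mathrm{op}}$.

Interest in this construction comes largely from the following \emph{completion theorem}. The term proxy-small is recalled in Section \ref{sec:prel}.

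\begin{theorem}[\cite{DGI1,Efi}, see also \cite{Gre}]\label{thm:old}
Let $\fa$ be an ideal of a commutative Noetherian ring $R$. If $R/\fa$ is regular, or more generally proxy-small over $R$, then $\Bic_R(R/\fa)$ is quasi-isomorphic to the $\fa$-adic completion $\widehat R$.
\end{theorem}

Porta--Shaul--Yekutieli \cite{PSY} proved a version for weakly proregular ideals. Minamoto explained results of this kind by a general formula.

\begin{theorem}[\cite{Min}]\label{thm:min}
Let $\langle J\rangle$ be the thick subcategory generated by $J$. Then
\[
M^{\dd}\simeq\holim_{M\to N,\ N\in\langle J\rangle}N .
\]
\end{theorem}

In \cite{Min} this limit is evaluated by finding a cofinal tower. That method gives sufficient conditions for $M^{\dd}$ to be a completion, but not necessary ones. Some condition is needed, since Efimov \cite{Efi} showed that the conclusion of Theorem \ref{thm:old} fails for certain square-zero extensions. Later work treats limits of this shape as codensity monads \cite{DFI}, relates derived bi-commutators to reflexive dg-categories \cite{BGO}, and characterizes proxy-smallness by the preservation of coproducts \cite{BIS}. As far as we know, the exact range in which bi-duality is completion has not been determined.

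In this paper we compute the limit of Theorem \ref{thm:min} and use the computation to find that range. We state the main theorem first and the applications afterwards.

\subsection{Derived bi-duality via Verdier quotient}

Let $\kk$ be the base ring. Fix a complex $W$ of $\kk$-modules and put $(-)^\dagger:=\RHom_\kk(-,W)$. We write $\cQ(X,Y)$ for the Hom complex of the quotient $\cD(\cA)/\langle J\rangle$, so that
\[
\H^n\cQ(X,Y)=\Hom_{\cD(\cA)/\langle J\rangle}(X,Y[n]).
\]

\begin{theorem}\label{thm:main}
Assume that $J\to J^{\dagger\dagger}$ is a quasi-isomorphism. Let $M$ be any dg $\cA$-module.

(1) There is an exact triangle in $\cD(\cA)$
\[
\cQ(M,\cA^\dagger)^\dagger\longrightarrow M^{\dagger\dagger}\longrightarrow M^{\dd}\longrightarrow
\]
such that the composite $M\to M^{\dagger\dagger}\to M^{\dd}$ is $\epsilon_M$.

(2) If $W$ is an injective module, then for every $n$
\[
\H^n(M^{\dd})\cong\lim_{M\to N,\ N\in\langle J\rangle}\H^n(N),
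\]
where the limit is an ordinary one, taken over the under category in the triangulated category $\cD(\cA)$.
\end{theorem}

The hypothesis concerns only the underlying $\kk$-complex of $J$. Both parts apply if $\kk$ is a field and each $\H^n(J)$ is finite dimensional, or if $\kk$ is a complete Noetherian local ring and each $\H^n(J)$ is finitely generated. Part (1) also applies if $W$ is a dualizing complex and $\H(J)$ is finitely generated. Part (2) says that, on cohomology, the heuristic identification $\holim=\lim$ used in the introduction of \cite{Min} is valid.

The proof combines two known tools. These are the Hom--tensor adjunction, used for Matlis duality in \cite{DGI1}, and the description of morphisms in a dg-quotient \cite{Dri}.

\subsection{Completion via derived bi-duality}

Let $R$ be a commutative Noetherian ring and $J\in\Db(R)$. Choose an ideal $\fa$ with $V(\fa)=\Supp J$, and let $\widehat R$ be the $\fa$-adic completion. We say that $J$ \emph{completes} $M\in\Db(R)$ if there is an isomorphism $M^{\dd}\cong M\otimes_R\widehat R$ in $\cD(R)$ under $M$. For $M=R$ this means that $\Bic_R(J)\simeq\widehat R$ (Lemma \ref{lem:kos}).

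\begin{theorem}\label{thm:crit}
Assume that $R$ has a dualizing complex $D$. The following are equivalent for $J\in\Db(R)$.
\begin{enumerate}
\item[(1)] $J$ completes every $M\in\Db(R)$.
\item[(2)] $J$ completes $D$.
\item[(3)] For each $\fp\in\Supp J\cap\cosupp R$, the subcategory $\langle J_\fp\rangle$ of $\Db(R_\fp)$ contains a non-zero complex of finite injective dimension.
\end{enumerate}
\end{theorem}

In particular, the hypothesis of Theorem \ref{thm:old} is necessary in the following cases.

\begin{corollary}\label{cor:gor}
Let $R$ be Gorenstein. Assume that $R$ is finitely generated over a field, or that $\H(J)$ has finite length. Then $\Bic_R(J)\simeq\widehat R$ if and only if $J$ is proxy-small.
\end{corollary}

The next theorem holds for all commutative Noetherian rings.

\begin{theorem}\label{thm:lci}
The following are equivalent.
\begin{enumerate}
\item[(1)] $R$ is locally a complete intersection.
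\item[(2)] Every $J\in\Db(R)$ completes every $M\in\Db(R)$.
\item[(3)] For every maximal ideal $\fm$ and every module $J$ of finite length with support $\{\fm\}$, the evaluation map $R/\fm\to(R/\fm)^{\dd}$ is a quasi-isomorphism.
\item[(4)] Every $R$-module of finite length is proxy-small.
\end{enumerate}
\end{theorem}

\subsection{Test modules via singular curves}

Pollitz \cite{Pol} proved that a local ring is a complete intersection if all objects of $\Db(R)$ are proxy-small. Briggs--Grifo--Pollitz \cite{BGP} asked whether modules suffice. They proved that they do for rings with large enough cohomological support, which include the equipresented rings that are not complete intersections. Their test modules come from smooth curves. By allowing singular curves we remove the restriction on the ring.

\begin{theorem}\label{thm:test}
Let $\fm$ be a maximal ideal such that $R_\fm$ is not a complete intersection. Then there is a module $J$ of finite length with support $\{\fm\}$ such that $\langle J\rangle$ contains neither the Koszul complex of $\fm$ nor its Matlis dual.
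\end{theorem}

This also answers a question of Gheibi--Jorgensen--Takahashi \cite{GJT}, on which partial results were obtained in \cite{BGP,CHY}.

\begin{corollary}\label{cor:qpd}
If every module of finite length over a Noetherian local ring has finite quasi-projective dimension, then the ring is a complete intersection.
\end{corollary}

\subsection{Completion via derived bi-commutator}

One would like to use $M=R$ alone in Theorem \ref{thm:lci}. Following Takahashi \cite{Tak}, a local ring $A$ is \emph{dominant} if its residue field lies in $\langle A,X\rangle$ for every non-perfect $X\in\Db(A)$. Burch rings and rings with quasi-decomposable maximal ideal are dominant \cite[Proposition 5.10]{Tak}. For Golod rings see \cite{KM}.

\begin{theorem}\label{thm:bic}
Assume that for each maximal ideal $\fm$ the ring $R_\fm$ is Gorenstein, or is the quotient of a dominant local ring by a (possibly empty) regular sequence. Then $\Bic_R(J)\simeq\widehat R$ for all modules $J$ of finite length if and only if $R$ is locally a complete intersection.
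\end{theorem}

We have not been able to remove the hypothesis of Theorem \ref{thm:bic}. The more obvious converse of Theorem \ref{thm:old}, which uses only the modules $R/\fa$, is false.

\begin{theorem}\label{thm:ex}
There is an Artinian local $\mathbb Q$-algebra $R$ of length $12$, with residue field $\mathbb Q$, which is not a complete intersection and over which every cyclic module is proxy-small. In particular $\Bic_R(R/\fa)\simeq R$ for every proper ideal $\fa$.
\end{theorem}

So cyclic modules do not suffice in Theorem \ref{thm:lci}(4). The example also disproves the expectation in \cite{BGP} that complete intersections are detected by Artinian hypersurface quotients. It uses that the residue field is not algebraically closed.

\subsection*{Notations and conventions}

We use right modules over $\cA$ and left modules over $\cE$. Functors are taken with their dg-enhancements, so cones of natural transformations are functorial. We write $\langle X_1,\dots,X_n\rangle$ for the thick subcategory generated by the $X_i$, with the ring as a subscript when necessary.

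The letter $R$ denotes a commutative Noetherian ring, and $\Db(R)$ the category of complexes with finitely generated total cohomology. The Koszul complex on a finite set of generators of an ideal $\fa$ is $K(\fa)$. When a maximal ideal $\fm$ is fixed, we put $k:=R/\fm$, $K:=K(\fm)$ and $(-)^\vee:=\Hom_R(-,E)$, where $E$ is the injective hull of $k$.

\section{Preliminaries}\label{sec:prel}

\noindent{\bf $\bullet$ Proxy-small complexes.}
The Hopkins--Neeman theorem \cite{Nee} says that perfect complexes $X,Y$ with $\Supp X\subset\Supp Y$ satisfy $X\in\langle Y\rangle$. An object $J\in\Db(R)$ with support $V(\fa)$ is \emph{proxy-small} if $K(\fa)\in\langle J\rangle$. If $R$ is locally a complete intersection, every object of $\Db(R)$ is proxy-small \cite{DGI2,Pol,Letz}.

\medskip
\noindent{\bf $\bullet$ Derived completion.}
A complex $Y$ is \emph{derived $\fa$-complete} if $\RHom_R(R[1/a],Y)=0$ for all $a\in\fa$. If $Y$ is derived complete and $K(\fa)\otimes Y=0$, then $Y=0$. For $M\in\Db(R)$, the map $M\to M\otimes_R\widehat R$ is universal among maps to derived complete complexes, and it becomes an isomorphism after tensoring with $K(\fa)$. See \cite[Tag 091N]{St}.

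\medskip
\noindent{\bf $\bullet$ Support and cosupport.}
For $X\in\cD(R)$ put
\[
\supp X:=\{\fp\mid k(\fp)\lten X\neq0\},\qquad
\cosupp X:=\{\fp\mid\RHom(k(\fp),X)\ne0\}.
\]
Each set is empty only for $X=0$. We have $\fp\in\supp X$ if and only if $K(\fp)\otimes X_\fp\ne0$, and
\begin{equation}\label{eq:cos}
\cosupp\RHom(X,Y)=\supp X\cap\cosupp Y .
\end{equation}
See \cite{Nee,BIK}. The set $\cosupp R$ contains all maximal ideals. It contains all primes if $R$ is finitely generated over a field \cite{Nak}.

\medskip
\noindent{\bf $\bullet$ Dualizing complexes.}
We call $D\in\Db(R)$ \emph{dualizing} if each $D_\fp$ is a dualizing complex of $R_\fp$. Then $\RHom_R(-,D)$ is a duality of $\Db(R)$, even if $R$ has infinite Krull dimension \cite[Section 6]{AIL}. Over a local ring this duality exchanges perfect complexes and complexes of finite injective dimension. If $R$ is Gorenstein we may take $D=R$.

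\section{Derived bi-duality via Verdier quotient}

\subsection{The Hom complex of the quotient}

For $X,Y\in\cD(\cA)$ we put $\cT(X,Y):=\RHom_\cA(J,Y)\lten_\cE X^{\du}$. We define $\cQ(X,Y)$ by the exact triangle
\begin{equation}\label{eq:Q}
\cT(X,Y)\xrightarrow{\ c\ }\RHom_\cA(X,Y)\longrightarrow\cQ(X,Y)\longrightarrow
\end{equation}
in which $c$ is composition. The next lemma shows that this agrees with the notation of the Introduction. It is essentially contained in \cite{Dri}.

\begin{lemma}\label{lem:Q}
(1) $\H^n\cT(X,Y)\cong\colim_{X\to N,\ N\in\langle J\rangle}\Hom_{\cD(\cA)}(N,Y[n])$.

(2) $\H^n\cQ(X,Y)\cong\Hom_{\cD(\cA)/\langle J\rangle}(X,Y[n])$.
\end{lemma}

\begin{proof}
The maps
\[
c:\cT(N,Y)\to\RHom_\cA(N,Y),\qquad \RHom_\cA(X,N)\to\RHom_\cE(N^{\du},X^{\du})
\]
are isomorphisms for $N=J$, hence for all $N\in\langle J\rangle$.

(1) By the second isomorphism, $(-)^{\du}$ is an anti-equivalence from the category of maps $X\to N$ with $N\in\langle J\rangle$ to the category of maps $P\to X^{\du}$ with $P$ perfect over $\cE$. A homological functor $\Phi$ on $\cD(\cE)$ which preserves coproducts satisfies $\Phi(Z)=\colim_{P\to Z}\Phi(P)$, where $P$ runs over perfect modules \cite[Section 2]{Kra}. Apply this to $\Phi=\H^n(\RHom_\cA(J,Y)\lten_\cE-)$ and use the first isomorphism.

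(2) Consider the morphisms $s:X'\to X$ whose cone is in $\langle J\rangle$. By (1), each element of $\H^n\cT(X',Y)$ comes from some $X'\to N$, so it vanishes on the co-cone $X''\to X'$ of that map. Hence $\colim_s\H^n\cT(X',Y)=0$. The functor $\cQ(-,Y)$ vanishes on $\langle J\rangle$, so it inverts every $s$. Taking the filtered colimit of the long exact sequences of \eqref{eq:Q}, we get
\[
\colim_s\Hom(X',Y[n])\cong\H^n\cQ(X,Y).
\]
The left side is the Hom group of the quotient.
\end{proof}

\begin{lemma}\label{lem:van}
(1) If $X$ or $Y$ is in $\langle J\rangle$, then $\cQ(X,Y)=0$.

(2) If $\cQ(X,Y)=0$, then every $Z\in\langle X,J\rangle\cap\langle Y,J\rangle$ belongs to $\langle J\rangle$.

(3) Let $\cA=\kk=R$. For a perfect complex $P$ we have
\[
\cQ(P\lten X,Y)\cong\RHom(P,\cQ(X,Y))\cong\cQ(X,\RHom(P,Y)).
\]
If $J,X,Y\in\Db(R)$, the formation of $\cQ(X,Y)$ commutes with localization.
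\end{lemma}

\begin{proof}
Part (1) is clear from Lemma \ref{lem:Q}(2). In (2) we get $\cQ(Z,Z)=0$, so $Z$ vanishes in the quotient. The statements in (3) hold for the first two terms of \eqref{eq:Q}, compatibly with $c$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}

Take $W$ to be K-injective over $\kk$ and $J$ to be K-injective over $\cA$. Then $\cE=\Hom^\bullet_\cA(J,J)$ acts strictly on $J$. The bimodule $\cA^\dagger=\Hom^\bullet_\kk(\cA,W)$ is K-injective as a right module, and $\Hom^\bullet_\cA(X,\cA^\dagger)=X^\dagger$ for every $X$.

(1) Choose a semi-free resolution $P\to M^{\du}$ over $\cE$. For $(X,Y)=(M,\cA^\dagger)$, the triangle \eqref{eq:Q} is a triangle of left $\cA$-modules
\[
J^\dagger\otimes_\cE P\xrightarrow{\ c\ }M^\dagger\longrightarrow\cQ(M,\cA^\dagger)\longrightarrow .
\]
The map $J\to J^{\dagger\dagger}$ is a quasi-isomorphism of bimodules. Therefore
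\begin{equation}\label{eq:dual}
M^{\dd}=\Hom^\bullet_\cE(P,J)\xrightarrow{\ \sim\ }\Hom^\bullet_\cE(P,J^{\dagger\dagger})=(J^\dagger\otimes_\cE P)^\dagger .
\end{equation}
Applying $(-)^\dagger$ to the triangle above gives the required triangle. The composite $M\to M^{\dagger\dagger}\to(J^\dagger\otimes_\cE P)^\dagger$ sends $m$ to the functional $\varphi\otimes p\mapsto\pm\varphi(p(m))$, with the Koszul sign. This is the image of $\epsilon_M(m)$ under \eqref{eq:dual}.

(2) Now $(-)^\dagger$ commutes with cohomology and turns colimits into limits. Every $N\in\langle J\rangle$ satisfies $N\simeq N^{\dagger\dagger}$. By \eqref{eq:dual} and Lemma \ref{lem:Q}(1),
\[
\H^n(M^{\dd})\cong\Bigl(\colim_{M\to N}\H^{-n}(N^\dagger)\Bigr)^\dagger\cong\lim_{M\to N}\H^n(N^{\dagger\dagger})\cong\lim_{M\to N}\H^n(N).
\]
This completes the proof.\qed

\begin{remark}
Part (2) needs a hypothesis. Take $\cA=J=\mathbb Z$ and $M=\mathbb Q$. Then $\H^0(M^{\dd})=\Ext^1(\Ext^1(\mathbb Q,\mathbb Z),\mathbb Z)\neq0$. On the other hand, a compatible family $x_g\in\H^0(N)$, indexed by the maps $g:\mathbb Q\to N$, satisfies $x_g=n\,x_{g/n}$ for all $n\geq1$. Since $\H^0(N)$ is finitely generated, the family is zero.
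\end{remark}

\begin{corollary}
Let $\Lambda$ be a finite dimensional algebra over a field $\kk$, let $W=\kk$, and let $J$ have finite dimensional total cohomology.

(1) The map $\epsilon_M$ is an isomorphism for all finite dimensional $M$ if and only if $\Lambda^\dagger\in\langle J\rangle$.

(2) If $\Lambda$ is Iwanaga--Gorenstein, then $\Lambda\to\Bic_\Lambda(J)$ is a quasi-isomorphism if and only if $\Lambda\in\langle J\rangle$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $\epsilon_M$ is an isomorphism if and only if $\cQ(M,\Lambda^\dagger)=0$. Apply Lemma \ref{lem:van} with $M=\Lambda^\dagger$ for (1). For (2) take $M=\Lambda$ and use $\langle\Lambda\rangle=\langle\Lambda^\dagger\rangle$.
\end{proof}

\section{Completion via derived bi-duality}

In this section $\cA=\kk=R$ and $J\in\Db(R)$ has support $V(\fa)$.

\subsection{Reduction to the Koszul complex}

\begin{lemma}\label{lem:kos}
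(1) $J$ completes $M\in\Db(R)$ if and only if $\epsilon_{K(\fa)\otimes M}$ is an isomorphism.

(2) $J$ completes $R$ if and only if the cohomology of $\Bic_R(J)$ is concentrated in degree $0$ and is isomorphic to $\widehat R$ as an $R$-algebra.
\end{lemma}

\begin{proof}
(1) A power of $\fa$ kills $\H(J)$, so $J$ is derived complete. For $a\in\fa$ we have
\[
\RHom_R(R[1/a],M^{\dd})\cong\RHom_\cE(M^{\du},\RHom_R(R[1/a],J))=0,
\]
so $M^{\dd}$ is derived complete too. Thus $\epsilon_M$ factors uniquely through a map $M\otimes\widehat R\to M^{\dd}$. This map is an isomorphism if and only if $K(\fa)\otimes\epsilon_M$ is one. Bi-duality commutes with tensoring by a perfect complex, so $K(\fa)\otimes\epsilon_M$ is identified with $\epsilon_{K(\fa)\otimes M}$.

(2) An $R$-linear endomorphism of $\widehat R$ is determined by its value at $1$, because $\widehat R=R+\fa^n\widehat R$ for all $n$. Hence the $R$-module $\widehat R$ has only one $R$-algebra structure with unit $1$.
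\end{proof}

\begin{proposition}\label{prop:fl}
Assume that $\Supp J=\{\fm\}$ for a maximal ideal $\fm$. Then $J$ completes $M\in\Db(R)$ if and only if $\cQ(M,K^\vee)=0$. In particular, $J$ completes $k$ if and only if $K^\vee\in\langle J\rangle$.
\end{proposition}

\begin{proof}
Take $W=E$. Both $J$ and $K\otimes M$ are Matlis reflexive. By Theorem \ref{thm:main} and Lemma \ref{lem:kos}, $J$ completes $M$ if and only if $\cQ(K\otimes M,E)^\vee=0$. By Lemma \ref{lem:van}(3), the complex $\cQ(K\otimes M,E)$ is isomorphic to $\cQ(M,K^\vee)$, and its cohomology is killed by $\fm$. So it vanishes if and only if its Matlis dual does. Since $K^\vee\in\langle k\rangle$, the last assertion follows from Lemma \ref{lem:van}(1),(2).
\end{proof}

\subsection{A proof of Theorem \ref{thm:crit}}

Take $W=D$. By Theorem \ref{thm:main} and Lemma \ref{lem:kos}, $J$ completes $M$ if and only if $\RHom(X_M,D)=0$, where
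\[
X_M:=\cQ(K(\fa)\otimes M,D)\cong\RHom(K(\fa),\cQ(M,D)).
\]
Since $R\cong\RHom(D,D)$ and $D$ has full support, \eqref{eq:cos} gives $\cosupp D=\cosupp R$. Applying \eqref{eq:cos} again, we see that
\begin{equation}\label{eq:crit}
J\text{ completes }M\iff\supp X_M\cap\cosupp R=\emptyset .
\end{equation}
We have $\supp X_M=V(\fa)\cap\supp\cQ(M,D)$. Put $Z:=V(\fa)\cap\cosupp R$ and $N(\fp):=K(\fp)\otimes D_\fp$. By Lemma \ref{lem:van}(3), the right side of \eqref{eq:crit} says that
\[
\cQ(M_\fp,N(\fp))=0\quad\text{for all }\fp\in Z,
\]
where $\cQ$ is now formed with respect to $J_\fp$ over $R_\fp$.

Consider the condition that $N(\fp)\in\langle J_\fp\rangle$ for all $\fp\in Z$. It implies (1) by Lemma \ref{lem:van}(1), and (1) trivially implies (2). Since $N(\fp)\in\langle D_\fp\rangle$, it follows from (2) by Lemma \ref{lem:van}(2). It implies (3), because $N(\fp)$ is non-zero of finite injective dimension.

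Conversely, a non-zero object of $\Db(R_\fp)$ of finite injective dimension has the form $\RHom(P,D_\fp)$ with $P$ perfect and non-zero. By the Hopkins--Neeman theorem $K(\fp)_\fp\in\langle P\rangle$. As the Koszul complex is self-dual up to shift, $N(\fp)\in\langle\RHom(P,D_\fp)\rangle$. So (3) implies the condition as well.\qed

\begin{proof}[Proof of Corollary \ref{cor:gor}]
Take $D=M=R$. In both cases $V(\fa)\subset\cosupp R$. By \eqref{eq:crit}, $J$ completes $R$ if and only if $\cQ(K(\fa),R)=0$. By Lemma \ref{lem:van} this is equivalent to $K(\fa)\in\langle J\rangle$.
\end{proof}

\section{Test modules via singular curves}

\subsection{A proof of Theorem \ref{thm:test}}

The theorem rests on the following proposition.

\begin{proposition}\label{prop:key}
Let $P$ be a complete Noetherian local ring and $I$ a proper ideal which contains a non-zero-divisor. Then there are a non-zero-divisor $f\in I$ and a non-zero $P/I$-module $J$ of finite length with the following property: if $X\in\langle J\rangle_{P/(f)}$ and $\pd_PX<\infty$, then $\pd_{P/(f)}X<\infty$.
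\end{proposition}

We first deduce Theorem \ref{thm:test} from it. Base change to the $\fm$-adic completion does not change modules of finite length with support $\{\fm\}$, and it is compatible with $K$ and $K^\vee$. So we may assume that $R$ is a quotient of a complete regular local ring $S$.

Consider the $S$-regular sequences $f_1,\dots,f_c$ in the kernel of $S\to R$ such that $R$ has finite projective dimension over $P:=S/(f_1,\dots,f_c)$. The empty sequence is one of them. Choose one of maximal length and let $I$ be the kernel of $P\to R$. Since $R$ is not a complete intersection, $I\neq0$. A non-zero ideal with a finite free resolution contains a non-zero-divisor \cite[Corollary 1.4.7]{BH}. So Proposition \ref{prop:key} provides $f$ and $J$. Put $\overline P:=P/(f)$. By maximality, $\pd_{\overline P}R=\infty$.

The complex $K$ is perfect over $R$, so $\pd_PK<\infty$. The complex $k\lten_{\overline P}K$ is a non-empty finite sum of shifts of $k\lten_{\overline P}R$, so $\pd_{\overline P}K=\infty$. The rings $P$ and $\overline P$ are Gorenstein. Over such a ring, a complex with cohomology of finite length has finite projective dimension if and only if its Matlis dual does. Hence $\pd_PK^\vee<\infty$ and $\pd_{\overline P}K^\vee=\infty$ as well.

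By Proposition \ref{prop:key}, neither $K$ nor $K^\vee$ lies in $\langle J\rangle_{\overline P}$. Restriction sends $\langle J\rangle_R$ into $\langle J\rangle_{\overline P}$, so neither lies in $\langle J\rangle_R$.\qed

\medskip
It remains to prove the proposition. Nilpotence of the cohomology operator is used in a similar way in \cite{Pol,BILP}. The new point is the choice of $J$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $I$ is not nilpotent and the punctured spectrum of $P$ is a Jacobson space, there is a prime $\fp\not\supset I$ with $\dim P/\fp=1$. Let $V$ be the normalization of $P/\fp$. As $P$ is complete, $V$ is a discrete valuation ring and a finite $P$-module. Let $v$ be its valuation and $n$ the minimum of $v$ on $I$. Then $0<n<\infty$.

The ideal $\{g\in I\mid v(g)>n\}$ is properly contained in $I$. Prime avoidance, which allows one ideal not to be prime, gives $f\in I$ outside this ideal and outside all associated primes of $P$. Thus $f$ is a non-zero-divisor on $P$ and on $V$, and $fV=IV$. Put $\overline P:=P/(f)$ and
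\[
J:=V/IV=V/fV\simeq\overline P\lten_PV .
\]
This is a non-zero $P/I$-module of finite length.

Let $k$ be the residue field of $P$. The complex $\RHom_P(\overline P,k)$ has cohomology $k$ in degrees $0$ and $1$. So there is an exact triangle in $\cD(\overline P)$
\[
k\longrightarrow\RHom_P(\overline P,k)\longrightarrow k[-1]\xrightarrow{\ \chi\ }k[1]
\]
whose first map is the unit of adjunction. For $X\in\Db(\overline P)$ it gives exact sequences
\begin{equation}\label{eq:les}
\Ext^{i-1}_P(X,k)\to\Ext^{i-2}_{\overline P}(X,k)\xrightarrow{\ \chi\ }\Ext^i_{\overline P}(X,k)\to\Ext^i_P(X,k),
\end{equation}
which are natural in $X$, and in which the last map is restriction.

For $X=J$ the restriction map is injective, because its composite with $\Ext_P^i(J,k)\to\Ext_P^i(V,k)$ is the adjunction isomorphism. Hence $\chi$ acts as zero on $\Ext^*_{\overline P}(J,k)$. The objects $X$ for which $\chi$ acts nilpotently on $\Ext^*_{\overline P}(X,k)$ form a thick subcategory, so they include all of $\langle J\rangle_{\overline P}$.

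Suppose that such an $X$ has $\pd_PX<\infty$. By \eqref{eq:les}, $\chi$ is injective in all large degrees. As it is also nilpotent, $\Ext^i_{\overline P}(X,k)=0$ for $i\gg0$. This means $\pd_{\overline P}X<\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lci} and \ref{thm:bic}}

\begin{proof}[Proof of Theorem \ref{thm:lci}]
Assume (1). Then $R$ is Gorenstein and every $J\in\Db(R)$ is proxy-small, so (4) holds. For $\fp\in\Supp J$, the complex $K(\fa)_\fp\in\langle J_\fp\rangle$ is non-zero of finite injective dimension. So (2) follows from Theorem \ref{thm:crit}. Clearly (2) implies (3).

Assume that (1) fails. Localizations of complete intersections are complete intersections \cite[Section 7.4]{Avr}, so $R_\fm$ is not a complete intersection for some maximal ideal $\fm$. Let $J$ be the module of Theorem \ref{thm:test}. Since $K\notin\langle J\rangle$, (4) fails. Since $K^\vee\notin\langle J\rangle$, (3) fails by Proposition \ref{prop:fl}.
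\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qpd}]
If a non-zero module $J$ of finite length has finite quasi-projective dimension, then $\langle J\rangle$ contains a non-zero perfect complex \cite[Section 3]{GJT}. It then contains $K$ by the Hopkins--Neeman theorem. Now apply Theorem \ref{thm:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bic}]
The ``if'' part is contained in Theorem \ref{thm:lci}. Suppose that $R_\fm$ is not a complete intersection, and let $J$ be the module of Theorem \ref{thm:test}. By Proposition \ref{prop:fl} we must show that $\cQ(R,K^\vee)\neq0$. By Lemma \ref{lem:van}(3) we may assume that $R$ is local. Since $K^\vee\notin\langle J\rangle$, by Lemma \ref{lem:van}(2) it suffices to prove
\[
K^\vee\in\langle R,J\rangle .
\]
If $R$ is Gorenstein, this holds because $K^\vee$ is perfect.

Let $R=A/(y_1,\dots,y_c)$ with $A$ dominant and $y_1,\dots,y_c$ a regular sequence. Let $K_A$ be a Koszul complex of the maximal ideal of $A$. We may take $K=R\otimes_AK_A$. The cohomology modules of $R\lten_AJ$ are finite sums of copies of $J$. So $R\lten_A-$ sends $\langle J\rangle_A$ into $\langle J\rangle_R$.

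If $J$ were perfect over $A$, we would have $K_A\in\langle J\rangle_A$ and hence $K\in\langle J\rangle_R$, which is false. By dominance, $k\in\langle A,J\rangle_A$. Therefore $K_A^\vee\in\langle A,J\rangle_A$, and $\langle R,J\rangle_R$ contains
\[
R\lten_AK_A^\vee\cong\RHom_A(R,K_A^\vee)[c]\cong K^\vee[c].\qedhere
\]
\end{proof}

\section{Cyclic modules are not enough}

\subsection{The ring}

Let $k=\mathbb Q$, let $\zeta$ be a primitive seventh root of unity, and put $L:=k(\zeta)$. Let $F\subset L$ be the $k$-span of $\zeta,\zeta^2,\zeta^4$. The six pairwise products of these elements are $\zeta,\zeta^2,\dots,\zeta^6$, which form a basis of $L$. So multiplication identifies $\Sym^2F$ with $L$.

Let $(S,\fn)$ be the power series ring $k[[x,y,z]]$, and map it to $L[[t]]$ by $(x,y,z)\mapsto(\zeta t,\zeta^2t,\zeta^4t)$. We identify $F$ with the space of linear forms. The image is the local domain
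\[
B=S/\fb=k\oplus Ft\oplus t^2L[[t]].
\]
Here $\fb\subset\fn^3$, and the maximal ideal $\fm$ of $B$ satisfies $\fm^n=t^nL[[t]]$ for $n\geq2$. Put
\[
q:=x^2+y^2+z^2,\qquad R:=B/qB .
\]
We also regard $q$ as a non-zero element of $\Sym^2F=L$. As a quadratic form it has no non-trivial rational zero. We have $q\fm^2=\fm^4$, and $R$ has Hilbert function $(1,3,5,3)$. Its socle has dimension at least $3$, so $R$ is not a complete intersection.

\begin{proposition}\label{prop:ex}
If $\fa$ is an ideal with $qB\subsetneq\fa\subset\fm$, then $k\in\langle B/\fa\rangle_B$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ex} assuming Proposition \ref{prop:ex}]
Let $J$ be a non-zero cyclic $R$-module. We claim that $R\in\langle J\rangle_R$. We may assume $J\neq R$. By the proposition, $\langle J\rangle_B$ contains the Koszul complex of $\fm$. Apply $R\lten_B-$, which sends $\langle J\rangle_B$ into $\langle J\rangle_R$. Then $\langle J\rangle_R$ contains the Koszul complex of the Artinian ring $R$, and so it contains $R$ by the Hopkins--Neeman theorem. Thus $J$ is proxy-small and $\epsilon_R$ is an isomorphism.
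\end{proof}

\begin{remark}
We have $B/xB\cong k[y,z]/(y,z)^3$, so $B$ is a Burch ring and hence dominant. By Theorem \ref{thm:bic}, some $R$-module $J\ne0$ of finite length has $\Bic_R(J)\not\simeq R$. No such $J$ is cyclic.
\end{remark}

\subsection{A proof of Proposition \ref{prop:ex}}

Let $K$ be the Koszul complex of $B$ on $x,y,z$, with basis $e_1,e_2,e_3$ in homological degree $1$. The ring $B$ is the completion of a standard graded algebra. Let $G$ be the completion of the minimal graded free resolution of $k$.

\begin{lemma}\label{lem:split}
Let $J$ be a $B$-module of finite length, and let $N,N'$ be finitely generated modules killed by $\fm^2$. Suppose that morphisms $N\to J\to N'[j]$ in $\cD(B)$ induce a non-zero map $\H(K\otimes N)\to\H(K\otimes N'[j])$. Then $k\in\langle J\rangle_B$.
\end{lemma}

\begin{proof}
The linear strand of $G$ depends only on the multiplication of $B$ in degrees at most $2$. Since $\fb\subset\fn^3$, it is $K$. Modulo $\fm^2$ the differential of $G$ has linear entries, so $G/\fm^2G$ is the direct sum of its strands. Hence $K\otimes N\to G\otimes N\simeq k\lten_BN$ is injective on homology.

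The target is a complex of $k$-vector spaces. Composing with a projection, we find that $K\otimes N$ is isomorphic in $\cD(B)$ to a sum of shifts of $k$. The same holds for $K\otimes N'$. The hypothesis therefore gives morphisms $k[i]\to K\otimes J\to k[i]$ whose composite is non-zero. So $k[i]$ is a direct summand of $K\otimes J\in\langle J\rangle$.
\end{proof}

\begin{lemma}\label{lem:ci}
Let $J=S/(h_1,h_2,h_3)$ be Artinian and non-zero, with $h_i\in\fn^2$. If $\fb\subset\fn(h_1,h_2,h_3)$, then $k\in\langle J\rangle_B$.
\end{lemma}

\begin{proof}
We use the cohomology operators $\chi_1,\chi_2,\chi_3$ of the complete intersection $J$ \cite[Section 1]{Eis}, \cite[Chapter 9]{Avr}. They are natural transformations $X\to X[2]$ on $\Db(J)$, and $\Ext_J^*(k,k)$ is a finitely generated free $k[\chi_1,\chi_2,\chi_3]$-module. Put $X_0:=k$, and let $X_i$ be the cone of $\chi_i$ on $X_{i-1}$. Then $\Ext_J^*(X_3,k)$ is finite dimensional. So $X_3$ is perfect over $J$, and $X_3\in\langle J\rangle_B$.

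Lift the differential of $G$ to $S$. Its square has entries in $\fb$, so it equals $\sum h_i\tau_i$ for matrices $\tau_i$ with entries in $\fn$. These matrices represent the operators $\chi_i$ on $J\otimes_BG$. By naturality, the composite $J\lten_Bk\to k\xrightarrow{\chi_i}k[2]$ is zero. By adjunction, $\chi_i:k\to k[2]$ vanishes in $\cD(B)$.

Since $\Db(J)=\langle k\rangle_J$, each $\chi_i$ becomes nilpotent on every object after restriction to $B$. An object lies in the thick subcategory generated by the cone of a nilpotent self-map. Hence $X_{i-1}\in\langle X_i\rangle_B$ for each $i$, and $k\in\langle J\rangle_B$.
\end{proof}

We now prove the proposition. Put $J:=B/\fa$. We may assume $J\neq k$. Note that $\fm^4=q\fm^2\subset\fm\fa$.

\medskip
\noindent\emph{Case 1: $\fm^3J=0$.}
We apply Lemma \ref{lem:split} to $\fm J\to J\to J/\fm^2J$. The element $xe_1+ye_2+ze_3$ is a cycle of $K\otimes\fm J$, because $qJ=0$. Write $J/\fm^2J=S/\fc$ with $\fc=(F')+\fn^2$ for a proper subspace $F'\subset F$. In $\H_1(K\otimes S/\fc)\cong\fc/\fn\fc$ our cycle becomes the class of $q$. If $q$ were in $\fn\fc=F'\fn+\fn^3$, it would vanish at the non-trivial rational common zeros of $F'$. So the class is non-zero, and the lemma applies.

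\medskip
\noindent\emph{Case 2: $\fm^3J\neq0$.}
An element $a\in\fm\setminus\fm^2$ satisfies $a\fm^2=\fm^3$. Hence $\fa\subset\fm^2$. Consider the exact sequence of modules killed by $\fm^2$
\begin{equation}\label{eq:ses}
0\to\fa/\fm^4\to\fm^2/\fm^4\to\fm^2J\to0 .
\end{equation}
Its connecting morphism factors as $\fm^2J\to J\to(\fa/\fm^4)[1]$. If it is non-zero on Koszul homology, Lemma \ref{lem:split} finishes the proof. So assume that \eqref{eq:ses} induces short exact sequences on Koszul homology. Injectivity on $\H_0$ and surjectivity on $\H_3$ give
\begin{equation}\label{eq:two}
\fa\cap\fm^3=\fm\fa,\qquad\soc(\fm^2J)=\fm^3J .
\end{equation}
For the second equality we use $\soc(\fm^2/\fm^4)=\fm^3/\fm^4$.

Let $U\subset L$ be the space of coefficients of $t^2$ of elements of $\fa$. By \eqref{eq:two} we have $\fm^3J\cong L/UF$. If $U=kq$, then $\fa=qB+\fm\fa$ and so $\fa=qB$, which is excluded. Choose $u\in U\setminus kq$.

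We claim that $\dim(qF\cap uF)\leq1$. Otherwise $qw_1=uw_1'$ and $qw_2=uw_2'$ with $w_i,w_i'\in F$ and $w_1,w_2$ linearly independent. Then $w_1w_2'=w_2w_1'$ in $L=\Sym^2F$. Unique factorization in $\Sym F$ gives $w_1'\in kw_1$, and so $u\in kq$, a contradiction.

Thus $\dim UF\geq5$. Since $\fm^3J\neq0$, the space $UF$ is the kernel of a non-zero functional $\lambda:L\to k$. If $w\in L$ satisfies $\lambda(wF)=0$, then $wt^2$ is in the socle of $\fm^2J$, and $w\in U$ by \eqref{eq:two}. So $U$ is the orthogonal complement of $F$ for the non-degenerate form $(w,w')\mapsto\lambda(ww')$. Hence $\dim U=3$, and $J$ has length $1+3+3+1=8$.

Next we show that the quadrics in $U\subset\Sym^2F$ have no common projective zero over $\overline k$. The smooth conic $C=\{q=0\}$ has no rational point, so every divisor on $C$ defined over $k$ has even degree. The space $U/kq$ is a pencil of degree $4$ on $C$. Its base divisor has degree at most $3$, hence degree $0$ or $2$.

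Suppose that the degree is $2$. Then the base divisor is cut out by a linear form $\ell\in F$, and $U=kq\oplus\ell F'$ for a plane $F'\subset F$. The functional $\mu(w):=\lambda(\ell w)$ on $L=\Sym^2F$ is non-zero and kills the hyperplane $F'F$. It is therefore a non-zero multiple of evaluation at the rational point defined by $F'$. But $\mu(q)=\lambda(q\ell)=0$, so this point lies on $C$. This is a contradiction.

Consequently the preimage of $\fa$ in $S$ contains elements $h_1,h_2,h_3$ whose leading forms are a regular sequence of quadrics. They generate an ideal of colength $8$, so $J=S/(h_1,h_2,h_3)$. Their leading forms are linearly independent, so
\[
\fb\subset(h_1,h_2,h_3)\cap\fn^3\subset\fn(h_1,h_2,h_3).
\]
Lemma \ref{lem:ci} gives $k\in\langle J\rangle_B$. This completes the proofs of Proposition \ref{prop:ex} and Theorem \ref{thm:ex}.\qed

\end{document}
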